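\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\indent\sc Example}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\db}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Ueda theory around exceptional and positive subvarieties]{Ueda theory around exceptional and positive subvarieties of a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a smooth hypersurface of a complex manifold $X$ whose normal bundle is flat around a compact analytic set $C$. We prove an analogue of Ueda's flatness theorem for $\cO_X(S)$ when $C$ is any exceptional set of $S$. It applies to every torsion normal bundle and to almost every flat one. The small divisors are distances to cohomology jump loci. We also treat hypersurfaces $C\subset S$ with positive normal bundle. For a curve of genus $g$ and a non-torsion Brjuno bundle $N_{S/X}|_C$, formal flatness implies flatness for all $N_{C/S}$ of degree $d$ if and only if $d>0$ or $d<2-2g$.
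\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a smooth hypersurface of a complex manifold $X$. Let $C\subset S$ be a compact connected analytic subset of positive dimension around which $N_{S/X}$ is flat, by which we always mean unitary flat. We ask whether $\cO_X(S)$ is flat around $C$ when no formal obstruction prevents it.

For $C=S$, Ueda \cite[Theorem 3]{U} gave a positive answer if $N_{S/X}$ is torsion or Diophantine. Koike studied the case of a smooth K\"ahler hypersurface $C$ of $S$. For such $C$ we write
\[
A:=N_{S/X}|_C,\qquad B:=N_{C/S}.
\]
He introduced obstruction classes $u_{n,m}(C,S,X)$ and stated in \cite[Theorem 1.1]{K1} that their vanishing implies flatness in three cases: $(i)$ $A$ and $B$ are torsion; $(ii)$ $A=B$ is Diophantine; $(iii)$ $A$ is torsion and $C$ is exceptional in $S$. Koike and Ogawa \cite{KO} found mistakes in the proof and gave a corrected version, for flat $B$, under an additional hypothesis. The later flatness criteria in \cite{K2,GS,K3}, and those for compact $X$ in \cite{CFSTZ,KT}, concern subvarieties whose normal bundle in $X$ is flat. We know of no later proof of $(iii)$, and of no version of it for non-torsion $A$.

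To state our result, let $G:=H^1(C,U(1))$ be the compact Lie group of germs of flat line bundles around $C$. Fix an invariant Euclidean distance on $G$, truncated at $1$; the distance to the empty set is $1$. Let $N\in G$ be the element which restricts to $N_{S/X}$. We call $N$ \emph{Brjuno} (cf.\ \cite{Br,O}) if it is torsion or
\[
\sum_{j\ge0}2^{-j}\max_{1\le n\le 2^j}\log\frac1{\dist(1,N^n)}<\infty .
\]
Diophantine bundles are Brjuno. If $C$ is exceptional in $S$, put
\[
\chi_+(E):=\sum_{i\ge1}(-1)^{i-1}\dim H^i(S,E)\qquad(E\in G),
\]
where cohomology is that of the germ of $S$ along $C$. Let $G_N$ be the closure of the group generated by $N$. The \emph{jump locus} $\Sigma_N\subset G_N$ is the set of points at which $\chi_+|_{G_N}$ is not locally constant.

The notions of infinite type and of formal flatness are recalled in \S2.1. In the situation of $(iii)$, the first follows from the vanishing of the classes $u_{n,m}$. The second is weaker.

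\begin{theorem}\label{main}
The line bundle $\cO_X(S)$ is flat on a neighborhood of $C$ in each of the following cases.

$(a)$ $C$ is exceptional in $S$, the pair $(S,X)$ is of infinite type along $C$, and for some $\tau>0$
\begin{equation}\label{D}
\dist(N^{-n},\Sigma_N)\ge n^{-\tau}\quad\text{for all large }n.
\end{equation}
If $\Sigma_N\subset\{1\}$, it suffices that $N$ be Brjuno instead of satisfying \eqref{D}.

$(b)$ $C$ is a smooth hypersurface of $S$ with positive normal bundle, $\cO_X(S)$ is formally flat along $C$, and $N$ is Brjuno.

Moreover, for a given exceptional set $C\subset S$, condition \eqref{D} holds for every torsion $N$ and for almost every $N\in G$.
\end{theorem}

Thus $(a)$ contains $(iii)$, and it allows $C$ to be singular, reducible, non-K\"ahler and of any codimension. If $C$ is a smooth hypersurface and both $B^{-1}$ and $B^{-1}K_C^{-1}$ are ample, then Kodaira's vanishing theorem gives $\chi_+(E)=h^0(C,E)-\chi(C,\cO_C)$. In that case $\Sigma_N\subset\{1\}$.

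One would like to keep Ueda's own Diophantine condition in $(a)$, with no reference to jump loci. This is impossible, as the case of curves shows. Let $C$ be a compact Riemann surface of genus $g\ge1$. Call a pair $(A,B)$ \emph{good} if formal flatness of $\cO_X(S)$ along $C$ implies flatness around $C$ for every triple $(C,S,X)$ as above with these normal bundles. Let $\cW$ be the set of line bundles $L$ on $C$ with $h^0(L)h^1(L)\ne0$. Measuring distances within each component of ${\rm Pic}(C)$, put
\[
\lambda_{n,m}:=-\log\dist(A^{-n}B^{-m},\cW)\in[0,\infty].
\]

\begin{theorem}\label{curves}
Let $A$ be flat and $\deg B<0$.

$(1)$ If $A$ is Brjuno and $\sum_{i=0}^n\lambda_{i,m}=O(n)$ for each $m\ge1$, then $(A,B)$ is good.

$(2)$ Let $m\ge1$ satisfy $m|\deg B|\ge g-1$, and assume $\lambda_{n,m'}<\infty$ for all $n\ge1$, $m'\ge m$. If $\sup_n\lambda_{n,m}/n=\infty$, then $(A,B)$ is not good, and there is a counterexample of infinite type in which all the classes $u_{n,m'}$ vanish.
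\end{theorem}

\begin{corollary}\label{cor}
Let $A$ be Brjuno and not torsion. Then $(A,B)$ is good for every $B$ of degree $d$ if and only if $d>0$ or $d<2-2g$. In each negative degree it is good for almost every $B$. If $\deg B=2-2g<0$ and $\lambda_{n,1}<\infty$ for all $n\ge0$, it is good if and only if $\lambda_{n,1}=O(n)$.
\end{corollary}

In the degrees $2-2g\le d<0$ we construct counterexamples for \emph{every} non-torsion $A$. So on a curve of genus at least two, no condition on $A$ alone can replace torsion in $(iii)$. We also show that $(ii)$ is false as originally stated (Example \ref{jordan}). We do not treat $(i)$, and we do not close the gap between $(1)$ and $(2)$ in Theorem \ref{curves} when $2-2g<\deg B<0$.

The difficulty in $(a)$ is that $S$ is not compact, so Ueda's scheme loses part of the domain at every order. We describe the would-be leaves by twisted Koszul complexes, in the spirit of Toledo and Tong \cite{TT}. The resulting equation is quadratic and its nonlinear term contains no derivative, so it can be solved by Kuranishi's method \cite{Ku}. The second ingredient is an extension of Siegel's counting lemma \cite{Si} from a point to an arbitrary real analytic set.

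In \S2 we collect preliminaries and prove the counting lemma. In \S3 we study the Koszul complexes. Theorem \ref{main} is proved in \S4. In \S5 we treat curves and give the examples.

\section{Preliminaries}

From now on $X$ and $S$ denote germs along $C$. The symbol $\lesssim$ means an inequality up to a constant factor.

\subsection{A review of the obstruction classes}
Let $t_{jk}\in U(1)$ be transition constants of $N$. A \emph{system of order $n\ge1$} is a family of local defining functions $w_j$ of $S$, covering a neighborhood of $C$, with $t_{jk}w_k=w_j+f_{jk}w_j^{n+1}$. The $f_{jk}|_S$ define a class $u_n\in H^1(S,N^{-n})$. If it vanishes, multiplying the $w_j$ by suitable factors $1+O(w_j^n)$ gives a system of order $n+1$. Following \cite{KO}, we say that $(S,X)$ is \emph{of infinite type along $C$} if $u_n=0$ for every $n$ and every system of order $n$.

We say that $\cO_X(S)$ is \emph{formally flat along $C$} if $N$ has a formal section $\hat u$ along $C$ which generates the ideal of $S$. Infinite type implies formal flatness.

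Let $C$ be a smooth hypersurface of $S$. A system of order $n$ has \emph{order $(n,m)$} if the $f_{jk}|_S$ vanish to order $m$ along $C$. Their coefficients of order $m$ define $u_{n,m}\in H^1(C,A^{-n}B^{-m})$. This class may depend on the system. As in \cite{KO}, its vanishing means vanishing for every system.

We use the following facts due to Grauert (\cite{G}, \cite[Chapter III]{BS}). If $C$ is exceptional in a germ of manifold $Y$, there is a proper holomorphic map $f$ from a neighborhood of $C$ to a ball in $\mathbb C^r$ with $f^{-1}(0)=C$ and all other fibres finite. For coherent $\mathcal F$ and $i\ge1$, the space $H^i(Y,\mathcal F)$ is finite dimensional and equals $\varprojlim H^i(Y,\mathcal F/I_C^m\mathcal F)$. Formal sections of $\mathcal F$ can be approximated to any order by convergent ones.

\begin{lemma}\label{types}
If $C$ is an exceptional smooth hypersurface of $S$ and all $u_{n,m}$ vanish, then $(S,X)$ is of infinite type along $C$.
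\end{lemma}

\begin{proof}
A system of order $n$ can be corrected successively to order $(n,m)$, for each $m$, by factors $1+O(w_j^n)$. These do not change $u_n$. Hence $u_n$ vanishes in $H^1(S,N^{-n}\otimes\cO_S/I_C^m)$ for all $m$, and so $u_n=0$.
\end{proof}

\begin{lemma}\label{lift}
Let $(S,X)$ be of infinite type along $C$, and $n\ge1$. Then every section of $\cO_X/I_S^n$ or of $N\otimes I_S/I_S^n$ lifts to a section modulo $I_S^{n+1}$.
\end{lemma}

\begin{proof}
Successive corrections turn a system of order $1$ into a formal section $\hat u$ of $N$ along $S$, each jet being defined near $C$. Let $g$ be a section of $I_S^k/I_S^{k+1}$, $k\ge0$, with local lifts $g_j$. If $w_j\equiv\hat u$ modulo $I_S^{k+2}$, then $\{w_je^{g_j}\}$ is a system of order $k+1$. Correct it to a formal section $\hat u'$. Then $\log(\hat u'/\hat u)$ is a formal function with leading term $g$. Subtracting such functions for $k=0,1,\dots,n-1$ proves the first assertion. Multiplication by $\hat u$ gives the second.
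\end{proof}

\subsection{Some fundamental results}
For smooth $C$, take finite coverings by balls $U_j^*\Subset U_j$. Put $\|\beta\|=\max\sup_{U_j}|\beta_j|$ for $0$-cochains and $\|c\|=\max\sup_{U_j\cap U_k^*}|c_{jk}|$ for $1$-cochains. By \cite[Lemmas 3, 4]{U}, holomorphic cochains of $E\in G\setminus\{1\}$ satisfy
\begin{equation}\label{ueda}
\|\beta\|\lesssim\dist(1,E)^{-1}\|\delta\beta\|
\end{equation}
uniformly in $E$. For $E=1$ one has $\|\beta\|\lesssim\|\delta\beta\|$ if $\beta_1$ vanishes at a fixed base point.

From subanalytic geometry \cite{BM} we use three facts about relatively compact subanalytic sets. Such a set is a finite union of connected analytic manifolds. In a subanalytic family, the number of connected components is bounded. Finally, continuous subanalytic functions on a compact subanalytic set with $\{f=0\}\subset\{g=0\}$ satisfy \L ojasiewicz's inequality $|g|\lesssim|f|^\alpha$ for some $\alpha>0$.

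A \emph{contraction} of a bounded complex of Banach spaces $(\cB,d)$ onto a subcomplex $\cK$ consists of a bounded chain projection $\pi$ onto $\cK$ and a bounded $h$ of degree $-1$ with $dh+hd=1-\pi$ and $h^2=h\pi=\pi h=0$. Let $d+\Delta$ be another differential with $\Delta$ small. The \emph{perturbation lemma} (see \cite{Cr}) says that $(\cB,d+\Delta)$ is homotopy equivalent to $(\cK,d+\pi\Delta(1+h\Delta)^{-1})$. The equivalences and homotopies are convergent power series in $\Delta$.

\begin{lemma}\label{family}
Let $\mathcal H^0\to\mathcal H^1\to\dots\to\mathcal H^k$ be a complex of Hilbert spaces whose bounded differential depends real analytically on a parameter $E$. Assume that its cohomology $H^i_E$ is finite dimensional for $i\ge1$. Then the set $\Sigma$ where $\sum_{i\ge1}(-1)^{i-1}\dim H_E^i$ is not locally constant is real analytic and nowhere dense. Every exact $c\in\mathcal H^1$ has a primitive of norm at most $K(E)\|c\|$, where $K(E)<\infty$ and, locally, $K(E)\lesssim\dist(E,\Sigma)^{-\kappa}$ for some $\kappa$.
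\end{lemma}

\begin{proof}
The differentials have closed range. So at a given $E_0$ the complex contracts onto its harmonic spaces $\cK^i$, which are finite dimensional for $i\ge1$. Near $E_0$ we may therefore replace it by a complex $(\cK,d_E)$. The alternating sum is then a constant minus the rank of $d_E\colon\cK^0\to\cK^1$. Let $\nu$ be the maximal rank. The real analytic function ${\rm tr}\bigwedge^\nu(d_Ed_E^*)$ vanishes exactly on $\Sigma$. Off $\Sigma$ it is the product of the nonzero eigenvalues of $d_Ed_E^*$. \L ojasiewicz's inequality gives the required lower bound for the least of them.
\end{proof}

\subsection{Small divisors}
The \emph{weight} of a vertex of a rooted binary tree is the number of leaves below it. Call a sequence $K_n\ge1$ \emph{admissible} if there is $M$ such that, in each binary tree with $n$ leaves, the product of $K_{\text{weight}}$ over the inner vertices is at most $M^n$. Products, powers and changes of finitely many terms preserve admissibility.

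\begin{lemma}\label{major}
Let $(K_n)$ be admissible, $M>0$, and $\Phi=\sum_{n\ge1}a_nu^n$ with $a_n\ge0$. Suppose that for $n\ge2$, $a_n$ is at most $K_n$ times the coefficient of $u^n$ in $M\Phi^2/(1-M\Phi)$. Then $\Phi$ converges.
\end{lemma}

\begin{proof}
The series $\Psi=\Phi/(1-M\Phi)=\Phi+M\Phi\Psi$ has coefficients $\psi_n\le2MK_n\sum_{i+j=n}\psi_i\psi_j$. Iterating bounds $\psi_n$ by a sum over at most $4^n$ binary trees.
\end{proof}

For $Z\subset\mathbb N$, let $\mu(Z)$ be the least number such that every binary tree with $n$ leaves has at most $\mu(Z)n$ vertices with weight in $Z$. It is subadditive. Taking logarithms shows that $(K_n)$ is admissible if $\sum_k\mu(\{n\mid K_n>2^k\})<\infty$.

\begin{lemma}\label{count}
If $Z\subset[Q,\infty)$ and every half-open interval of length $Q$ contains at most $\ell$ elements of $Z$, then $\mu(Z)\le3\ell/Q$.
\end{lemma}

\begin{proof}
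The vertices of weight at least $Q$ form a subtree with at most $n/Q$ ends. It splits into at most $2n/Q$ unbranched paths. Along each path the weight decreases strictly, and the total decreases $D$ of the paths add up to at most $n$. Each path carries at most $\ell(1+D/Q)$ weights in $Z$.
\end{proof}

Let $N$ be non-torsion, and let $q(\ve)$ be the least $n\ge1$ with $\dist(1,N^n)<\ve$. Exchanging the order of summation shows that $N$ is Brjuno if and only if $\sum_k1/q(2^{-k})<\infty$. Two exponents for which $N^n$ lies in a given open ball of radius $\ve$ differ by at least $q(2\ve)$. By Lemma \ref{count} we recover Brjuno's estimate:
\begin{equation}\label{brjuno}
\dist(1,N^n)^{-1}\text{ and }\dist(1,N^{n-1})^{-1}\text{ are admissible if $N$ is Brjuno.}
\end{equation}
This separation of exponents fails for neighborhoods of sets of positive dimension. The next lemma replaces it.

\begin{lemma}\label{siegel}
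Let $\Gamma$ be a compact abelian Lie group, written additively, $a\in\Gamma$, and $\Sigma\subset\Gamma$ a closed real analytic set. If $\delta_n:=\dist(na,\Sigma)\ge n^{-\tau}$ for $n\ge n_0$, then $(1/\delta_n)_{n\ge n_0}$ is admissible.
\end{lemma}

\begin{proof}
Put $Z_\ve=\{n\ge n_0\mid\delta_n<\ve\}$. We prove $\mu(Z_\ve)\lesssim\ve^\sigma$ for some $\sigma>0$, by induction on $b=\dim\Gamma$. In the induction we allow $\Sigma$ to be any closed subanalytic set with the \emph{identity property}: an analytic map from a connected manifold which sends a nonempty open set into $\Sigma$ has its whole image in $\Sigma$. If $b=0$, then $Z_\ve$ is empty for small $\ve$.

For a subtorus $H\ne0$, the set $\Sigma_H=\{x\mid x+H\subset\Sigma\}$ belongs to the same class. So does its image in $\Gamma/H$, since $\Gamma\cong H\times\Gamma/H$. Let $\Sigma'$ be the subanalytic set of initial points of nontrivial line segments contained in $\Sigma$. Together with a segment, $\Sigma$ contains the closure of the whole line. Hence $\Sigma'$ is the countable union of the $\Sigma_H$. Write $\Sigma'$ as a finite union of connected analytic manifolds. By Baire's theorem and the identity property, each of them lies in a single $\Sigma_H$. Thus $\Sigma'$ is a \emph{finite} union of sets $\Sigma_H$.

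For unit vectors $e$ and $0\le l\le1$, \L ojasiewicz's inequality gives
\[
l\cdot\dist(x,\Sigma')\le M\max_{0\le s\le l}\dist(x+se,\Sigma)^{2\alpha}.
\]
Put $Z'=\{n\ge n_0\mid\dist(na,\Sigma')\le M\ve^\alpha\}$. By the induction hypothesis for the groups $\Gamma/H$, $\mu(Z')$ is bounded by a positive power of $\ve$.

It remains to treat $Z=Z_\ve\setminus Z'$. A unit segment meets the $\ve$-neighborhood of $\Sigma$ in a bounded number of intervals. By the last inequality, those which contain a point $na$ with $n\in Z$ have length at most $2\ve^\alpha$.

Fix a small $\eta>0$. By the pigeonhole principle there is $1\le q\lesssim\ve^{-b\eta}$ such that $qa$ is represented by a vector $v$ with $|v|\le\ve^\eta$. Write $n\in Z$ as $n'+iq$ with $n_0\le n'<n_0+q$. For small $\ve$ we have $i|v|\ge\delta_{n'}-\ve\ge cq^{-\tau}$, with a constant $0<c\le1$. So we may assume $v\ne0$, and
\[
\min Z\ge\max\{\ve^{-1/\tau},\ cq^{1-\tau}/|v|\}.
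\]
In a half-open interval of length $q/|v|$, each residue class modulo $q$ gives points $na$ spaced by $|v|$ on a unit segment. The interval therefore contains $\lesssim q(1+\ve^\alpha/|v|)$ elements of $Z$.

If $q/|v|\le\ve^{-1/\tau}$, Lemma \ref{count} with $Q=q/|v|$ gives $\mu(Z)\lesssim\ve^\eta+\ve^\alpha$. Otherwise $|v|<q\ve^{1/\tau}$, and $Q=cq^{1-\tau}/|v|$ gives $\mu(Z)\lesssim q^{\tau+1}(\ve^{1/\tau}+\ve^\alpha)$. For small $\eta$ this is bounded by a positive power of $\ve$.
\end{proof}

\section{The complexes $\cB(E)$ and their basic properties}

In this section $C$ is exceptional in $S$, with $f=(f^1,\dots,f^r)\colon S\to\mathbb C^r$ as in \S2.1, and $(S,X)$ is of infinite type along $C$.

\subsection{Definition}
Put $\cE=N\oplus\cO^r$, with components numbered $0,\dots,r$. Take a system $\{w_j\}$ of order $1$. By Lemma \ref{lift}, $f$ has local holomorphic extensions $f_j$ which agree modulo $I_S^2$. Patching the $(w_j,f_j)$ by a partition of unity gives a smooth section $F$ of $\cE$. With $v:=F^0$ we have
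\[
F|_S=(0,f),\qquad\db F=v^2\gamma,
\]
where $\gamma$ is a smooth $(0,1)$-form with values in $N^{-2}\otimes\cE$. The quotient $v/w_j$ is smooth and equals $1$ on $S$. From $\db^2F=0$ we get $\db\gamma=-2v\gamma^0\gamma$. Fix a small relatively compact neighborhood $W$ of $C$, inside one which retracts to $C$, such that $v/w_j\ne0$ and $F^{-1}(0)=C$ on $\overline W$.

Let $t=(u,p)$ be fibre coordinates of $\cE$ in flat frames, with $p\in\mathbb C^r$. Let $\theta_0,\dots,\theta_r$ be odd variables of degree $-1$ which transform like $t$. We work in the graded commutative algebra generated by the $(0,*)$-forms and the $\theta_i$. For $\cE$-valued elements $\xi$ and $s$, with $s$ of degree $0$, put
\begin{gather*}
\xi*\eta=\sum_i\xi^i\frac{\partial\eta}{\partial\theta_i},\qquad D_s\eta=\db\eta+s*\eta,\\
P(s)=D_ss,\qquad\nabla_s\xi=D_s\xi+(-1)^{\deg\xi}\xi*s .
\end{gather*}
The operator $D_s$ is a derivation. Checking on generators shows that $D_s^2=P(s)*{}$, and that $(\nabla_s\xi)*{}$ is the graded commutator of $D_s$ and $\xi*{}$. Hence $\nabla_s^2=0$ if $P(s)=0$. In general
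\begin{equation}\label{bianchi}
\nabla_sP(s)=0,\qquad P(s+\xi)=P(s)+\nabla_s\xi+\xi*\xi\quad(\deg\xi=0).
\end{equation}
Define
\[
s_p=F-(0,p)-v\theta_0\gamma,\qquad\xi_1=-(1,0)-\theta_0\gamma .
\]
Using the formulas for $\db F$ and $\db\gamma$, one computes
\begin{equation}\label{start}
P(s_p+u\xi_1)=u^2(\gamma+\theta_0\gamma^0\gamma).
\end{equation}
In particular $P(s_p)=0$. We write $D_p,\nabla_p$ for $D_{s_p},\nabla_{s_p}$.

For $E\in G$, let $\cB(E)$ be the graded Banach space of $E\otimes\cE$-valued elements $\xi$ on $W$ such that $\xi$ and $\db\xi$ are $C^1$ with finite $C^1$ norm. Norms are computed in flat unitary frames. Let $\cB_\rho(E)$ be the space of series $\xi=\sum\xi_\alpha p^\alpha$ with $\xi_\alpha\in\cB(E)$ and
\[
\|\xi\|^2:=\sum_\alpha\|\xi_\alpha\|^2\rho^{2|\alpha|}\prod_i(1+\alpha_i)^2<\infty .
\]
It is a complex with differential $\nabla_p$. The sums $\sum_{i+j=n}(1+n)^2(1+i)^{-2}(1+j)^{-2}$ are bounded, so the Cauchy--Schwarz inequality gives
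\begin{equation}\label{product}
\|\xi*\eta\|\lesssim\|\xi\|\,\|\eta\|\qquad(\xi\in\cB_\rho(E),\ \eta\in\cB_\rho(E')),
\end{equation}
uniformly in $E,E'$. Let $\res\xi$ be the form obtained by putting $\theta=0$, restricting to $S$, and substituting $p=f$. Since $s_p$ and $\partial s_p/\partial\theta_i$ vanish under this operation, $\res\nabla_p=\db\res$.

\subsection{Cohomology and estimates}

\begin{lemma}\label{germs}
Let $p_0$ be small and $Z=f^{-1}(p_0)$. Then $\res$ identifies the cohomology of the complex of germs at $p_0$ of holomorphic maps $p\mapsto\xi(p)\in\cB(E)$ with the cohomology of $E\otimes\cE$ on the germ of $S$ along $Z$.
\end{lemma}

\begin{proof}
Put $F'=F-(0,p_0)$, whose zero set in $\overline W$ is $Z\subset W$, and $\sigma=\sum\overline{F'^i}\theta_i/|F'|^2$. Let $\chi$ be a cut-off function equal to $1$ near $Z$. For $p$ near $p_0$, $D_p\sigma$ is invertible on the support of $1-\chi$, being $1+O(p-p_0)$ plus a nilpotent element. Put
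\[
\vartheta=(1-\chi)\sigma(D_p\sigma)^{-1},\qquad e=1-D_p\vartheta .
\]
Then $e$ is $D_p$-closed and supported in ${\rm supp}\,\chi$, and
\begin{equation}\label{local}
\nabla_p\vartheta+\vartheta\nabla_p=1-e
\end{equation}
as operators. So the elements which vanish near $Z$ form an acyclic subcomplex, and we may pass to germs along $Z\times\{p_0\}$.

Let $\mathcal C$ be the subcomplex of germs independent of $p$ and of $\theta_1,\dots,\theta_r$. Use $y_i=s_p^i=F^i-p_i-v\theta_0\gamma^i$ $(i\ge1)$ as variables in place of the $p_i$. Every germ is uniquely a convergent series in $y_1,\dots,y_r,\theta_1,\dots,\theta_r$ with coefficients in $\mathcal C$. Also $D_p\theta_i=y_i$ and $D_py_i=0$. Our complex is thus the Koszul complex of the coordinates $y_i$ over $\mathcal C$, and is homotopy equivalent to $\mathcal C$.

On $\mathcal C$ we have $\nabla_p=\nabla'+v\,\partial/\partial\theta_0$. Here $\nabla'$ preserves the degree in $\theta_0$ and differs from $\db$ by terms of order zero which vanish on $S$. The equation $\nabla_p^2=0$ says that $\nabla'$ defines holomorphic structures on the bundles $\theta_0E\otimes\cE$ and $E\otimes\cE$, and that $v\,\partial/\partial\theta_0$ is a holomorphic map between them. As a sheaf map it is injective with cokernel $(E\otimes\cE)|_S$. The Dolbeault lemma holds for our class of forms, by the Bochner--Martinelli--Koppelman formula. Hence $\mathcal C$ consists of the sections of a fine resolution of this cokernel, and $\res$ maps it to the Dolbeault resolution on $S$.
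\end{proof}

\begin{lemma}\label{fredholm}
The complex $(\cB(E),\nabla_0)$ contracts onto a finite dimensional subcomplex.
\end{lemma}

\begin{proof}
Take $\vartheta,e$ as above for $p=p_0=0$. Choose cut-off functions $\rho_j,\chi_j$ supported in charts of $W$, with $\sum\rho_j=1$ near ${\rm supp}\,e$ and $\chi_j=1$ near ${\rm supp}\,\rho_j$. Let $T_j$ be convolution with the Bochner--Martinelli--Koppelman kernel, so that $\db T_j+T_j\db=1$ on compactly supported forms. The kernel is locally an $L^1$ limit of smooth kernels. So $T_j$, cut off on both sides, is compact for the $C^1$ norm.

Put $H=\vartheta+\sum\chi_jT_j\rho_je$. Since $\nabla_0-\db$ has order zero, \eqref{local} gives $\nabla_0H+H\nabla_0=1-\Theta$, with $\Theta$ compact for the $C^1$ norm. This identity shows that $H$ is bounded on $\cB(E)$ and that $\Theta$ commutes with $\nabla_0$. Hence $\Theta$ is compact on $\cB(E)$.

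Let $\pi$ be the Riesz projection of $\Theta$ for the eigenvalue $1$. It is a chain map of finite rank, and $1-\Theta$ is invertible on $\ker\pi$. Put $h_0=(1-\pi)H(1-\Theta)^{-1}(1-\pi)$. Then $\pi$ and $h=h_0\nabla_0h_0$ form a contraction.
\end{proof}

\begin{proposition}\label{estimate}
For a sufficiently small $\rho$ the following hold.

$(1)$ For $E\in G$ and $i\ge1$, $\res\colon H^i(\cB_\rho(E))\to H^i(S,E\otimes\cE)$ is an isomorphism.

$(2)$ For $E\in G_N$, every exact $c\in\cB^1_\rho(E)$ has a primitive of norm at most $K(E)\|c\|$, where $K(E)<\infty$ and $K(E)\lesssim\dist(E,\Sigma_N\cup N^{-1}\Sigma_N)^{-\kappa}$ for some $\kappa$.

$(3)$ On every closed subgroup of $G$, the set where $\chi_+$ is not locally constant is real analytic and nowhere dense.
\end{proposition}

\begin{proof}
Fix $E_0\in G$. A nearby $E$ is obtained by adding to the connection of $E_0$ a closed imaginary $1$-form, which can be chosen linear in local coordinates of $G$. This identifies $\cB(E)$ with $\cB(E_0)$, with uniformly equivalent norms. By Lemma \ref{fredholm} and the perturbation lemma, $(\cB(E),\nabla_p)$ is homotopy equivalent to a finite dimensional complex $(\cK,d(p,E))$. All the data are holomorphic in $p$ on the polydisc of radius $2\rho$ and real analytic in $E$. As $G$ is compact, one $\rho$ serves for all $E$.

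Let $R$ be the Hilbert algebra of scalar series in $p$ with the norm used for $\cB_\rho$. Then $\cB_\rho(E)$ is homotopy equivalent to $\cK\otimes R$, with uniform bounds.

Fix $E$. By Lemma \ref{germs}, the cohomology sheaves of $\cK\otimes\cO$ in degrees $i\ge1$ are supported at $p=0$, with stalks $H^i(S,E\otimes\cE)$. We claim that a power of each $p_l$ equals $dh+hd$ in degrees $\ge1$, with $h$ holomorphic on the polydisc. Suppose that $p_l^a=dh+hd$ in degrees $>i\ge1$. On $\cK^i$ the map $p_l^a-hd$ takes values in cocycles. So for some $b$, $p_l^b(p_l^a-hd)$ takes values in the sheaf of coboundaries, and equals $dh'$ by Cartan's Theorem B. The claim follows by descending induction on $i$.

Let $a$ be a common exponent. Then $p_l^a$ kills $H^i(\cK\otimes R')$ for $i\ge1$ and every quotient ring $R'$ of $R$. The sequence $p_1^a,\dots,p_r^a$ is regular in $R$, so the long exact sequences show that
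\[
H^i(\cK\otimes R)\to H^i\bigl(\cK\otimes R/(p_1^a,\dots,p_r^a)\bigr)
\]
is injective. This map factors through $H^i(\cK\otimes\cO_0)$. Hence $H^i(\cK\otimes R)\to H^i(\cK\otimes\cO_0)$ is injective. It is surjective by Theorem B. This proves (1).

Now apply Lemma \ref{family} to the part of $\cK\otimes R$ in degrees $\ge0$. The alternating sum is $\chi_+(EN)+r\chi_+(E)$, and (2) follows. For the product $X=S\times\mathbb C$ the sum is $(r+1)\chi_+(E)$, which gives (3).
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of $(a)$}
We construct $\xi_n\in\cB_\rho^0(N^{-n})$, $n\ge2$, such that $s_p+\sum_{n\ge1}\xi_nu^n$ solves $P=0$. Suppose that $s=s_p+\sum_{i<n}\xi_iu^i$ satisfies $P(s)=O(u^n)$, as it does for $n=2$ by \eqref{start}. By \eqref{bianchi}, the coefficient of $u^n$ is
\[
c_n=\sum_{i+j=n}\xi_i*\xi_j,
\]
and $\nabla_pc_n=0$. We show that $c_n$ is exact.

The function $s|_{\theta=0}=F-t+O(u^2)$ is $C^1$, and holomorphic in $t$. By the implicit function theorem its zero set near $C\times\{0\}$ is the graph $t=U(x)$ of a $C^1$ section $U$ of $\cE$. From $F=U+O((U^0)^2)$ we see that $U|_S=(0,f)$, and that $U^0/w_j$ is continuous and equals $1$ on $S$. On the graph, $P(s)|_{\theta=0}$ is the $\db$ of $s|_{\theta=0}$ at fixed $t$. Differentiating the equation of the graph therefore gives
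\begin{equation}\label{graph}
\bigl({\rm Id}+O(U^0)\bigr)\,\db U=P(s)|_{\theta=0,\,t=U}.
\end{equation}
Hence $\omega_j=\db U/w_j^n$ is continuous and restricts to $\res c_n$ on $S$. It is $\db$-closed off $S$, and so everywhere, being locally bounded.

Write locally $\omega_j=\db b_j$ with $b_j$ continuous. Mollifying shows that $\db(b_j|_S)=\res c_n$. The sections $U-w_j^nb_j$ are holomorphic and agree modulo $I_S^n$, and their $0$-th components vanish on $S$. The obstruction to lifting them to a section modulo $I_S^{n+1}$ is the class of $\{(b_j-b_k)|_S\}$ in $H^1(S,N^{-n}\otimes\cE)$. Up to sign, this is the class of $\res c_n$. It vanishes by Lemma \ref{lift}. By Proposition \ref{estimate}, there is $\xi_n$ with $\nabla_p\xi_n=-c_n$, and by \eqref{product}
\[
\|\xi_n\|\lesssim K(N^{-n})\sum_{i+j=n}\|\xi_i\|\,\|\xi_j\|.
\]

We may take $K\ge1$. Under \eqref{D}, the sequence $K(N^{-n})$ is admissible by Lemma \ref{siegel}, applied to $\Sigma_N\cup N^{-1}\Sigma_N\subset G_N$. If $\Sigma_N\subset\{1\}$ and $N$ is non-torsion and Brjuno, it is admissible by \eqref{brjuno}. By Lemma \ref{major}, $s=s_p+\sum\xi_nu^n$ converges for small $u$, and $P(s)=0$. The corresponding $U$ is holomorphic by \eqref{graph}. Its component $U^0$ is a section of $N$ with divisor $S$. Thus $\cO_X(S)\cong N$ around $C$.

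It remains to prove the last assertion of the theorem. If $N$ is torsion, then $G_N$ is finite and $\Sigma_N=\emptyset$. In general $\Sigma_N$ lies in the set $\Sigma\subset G$ where $\chi_+$ is not locally constant. By Proposition \ref{estimate} (3), the $\ve$-neighborhood of $\Sigma$ has measure $O(\ve)$. The image of Haar measure under $N\mapsto N^{-n}$ is at most $\#\pi_0(G)$ times Haar measure. So the Borel--Cantelli lemma gives \eqref{D} with $\tau=2$ for almost every $N$. \qed

\subsection{Proof of $(b)$}
Here Ueda's scheme works, because positivity lets us regain the domain lost at each order (cf.\ \cite{CG}).

Fix a positively curved metric on $B$. Around each point of $C$ choose coordinates $x$ and a frame of $B$ of squared norm $e^{-\varphi}$, where $\varphi=|x|^2+O(|x|^3)$ uniformly in the point. For small $\eta$, take finitely many balls $U_j^*=\{|x_j|<\eta\}$ covering $C$, and put $U_j=\{|x_j|<2\eta\}$. Then $\varphi_k<\varphi_j$ on $\Gamma_{jk}=\partial U_j\cap\overline{U_k^*}$. Choose coordinates $(x_j,z_j,w_j)$ near $\overline{U_j}$ such that $\{w_j\}$ is a system of order $1$ and $z_j$ induces the chosen fibre coordinate of $B$. On $C$ we have $|z_k/z_j|^2=e^{\varphi_k-\varphi_j}$. So there are $\theta<1$ and $\ve_0>0$ such that, on $S$,
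\begin{equation}\label{concave}
x_j\in\Gamma_{jk},\ |z_j|\le\ve_0\quad\Longrightarrow\quad x_k\in U_k,\ |z_k|\le\theta|z_j| .
\end{equation}

Let $\beta_j=\sum_m\beta_{j,m}(x_j)z_j^m$ be a formal cochain of $E\in G$, with coefficients holomorphic near $\overline{U_j}$. Put $b_m=\max\sup_{U_j}|\beta_{j,m}|$. Let $c_m$ be the largest modulus of the coefficient of $z_j^m$ in $(\delta\beta)_{jk}$, taken over the $\Gamma_{jk}$ if $m\ge1$ and over the $\overline{U_j}\cap\overline{U_k^*}$ if $m=0$. The maximum principle, Cauchy's inequality and \eqref{concave} give
\[
b_m\le c_m+\theta^mb_m+\sum_{l<m}\ve_0^{\,l-m}b_l\qquad(m\ge1).
\]
Fix $\ve\ll(1-\theta)\ve_0$, and put $\|\beta\|_\ve=\sum b_m\ve^m$ and $\|\delta\beta\|_\ve=\sum c_m\ve^m$. Summing over finitely many $m$ and passing to the limit gives $\|\beta\|_\ve\lesssim b_0+\|\delta\beta\|_\ve$. Hence \eqref{ueda} and its variant for $E=1$ hold for these norms.

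The formal function $(\hat u/w_j)|_S$ is constant, because $H^0(C,B^{-m})=0$ for $m\ge1$. We take it to be $1$. With $y=(x_j,z_j)$, invert $u=\hat u$ formally as $w_j=\phi_j(y,u)=\sum_{n\ge1}\phi_{j,n}(y)u^n$. Whenever $n\ge2$ and $N^{n-1}=1$, replace $\hat u$ by $\hat u+c\hat u^n$ so that $\phi_{1,n}$ vanishes at the base point. If the coordinate changes are $y_k=h_{kj}(y,w_j)$ and $w_k=g_{kj}(y,w_j)$, then
\begin{equation}\label{schroeder}
g_{kj}\bigl(y,\phi_j(y,u)\bigr)=\phi_k\bigl(h_{kj}(y,\phi_j(y,u)),\,t_{kj}u\bigr).
\end{equation}

Expand $g_{kj}=\sum_\nu g_\nu(y)w_j^\nu$ and $\phi_{k,i}\circ h_{kj}=\sum_\nu\phi_{k,i,\nu}(y)w_j^\nu$. Up to a unimodular factor, \eqref{schroeder} identifies the coboundary of the $N^{1-n}$-valued cochain $\phi_n$ with the coefficient of $u^n$ in
\[
\sum_{i\ge1,\,\nu\ge1}\phi_{k,i,\nu}\,\phi_j^\nu\,(t_{kj}u)^i-\sum_{\nu\ge2}g_\nu\phi_j^\nu .
\]
This involves only $\phi_1,\dots,\phi_{n-1}$. For small $w_j$, the function $\phi_{k,i}\circ h_{kj}$ is bounded by $\|\phi_i\|_\ve$ when $x_j\in\Gamma_{jk}$ and $|z_j|\le\theta^{-1/2}\ve$, by \eqref{concave}. The same holds when $x_j\in\overline{U_j}\cap\overline{U_k^*}$ and $z_j=0$. So the norm of $\phi_{k,i,\nu}$ is $\lesssim M_0^\nu\|\phi_i\|_\ve$ for a constant $M_0$, and that of $g_\nu$ is $\lesssim M_0^\nu$.

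Put $\Phi=\sum\|\phi_n\|_\ve u^n$. It follows that $\|\delta\phi_n\|_\ve$ is at most the coefficient of $u^n$ in $M\Phi^2/(1-M\Phi)$, for a constant $M$. By induction all $\|\phi_n\|_\ve$ are finite. By \eqref{ueda}, \eqref{brjuno} and Lemma \ref{major}, $\Phi$ converges; for torsion $N$ the constants $K_n$ are simply bounded. Hence $\hat u$ converges. \qed

\section{Curves and some examples}

\subsection{Proof of Theorem \ref{curves} (1)}
Fix $m\in\mathbb Z$ and apply Lemma \ref{family} to $\db$ on $L=B^{-m}E$, $E\in G$, acting from the Sobolev space $W^{1,2}$ to $L^2$. Pass to \v Cech cochains by a partition of unity subordinate to $\{U_j^*\}$ and the interior sup-norm estimate for $\db$. We find that for $L\notin\cW$ every coboundary $c$ has a primitive $\beta$ with
\begin{equation}\label{BN}
\|\beta\|\lesssim\dist(L,\cW)^{-\kappa}\|c\| .
\end{equation}

\emph{Step 1: a formal transversal surface.} Let $w$ be a local equation of $S$. Starting from $J_1=I_C$, we try to construct ideals $J_n$ which are locally of the form $(z,w^n)$, where $I_C=(z,w)$. Given $J_n$, there is an exact sequence
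\[
0\to A^{-n}\to J_n/I_CJ_n\to B^{-1}\to0,
\]
in which $w^n$ generates the subbundle. A splitting has local generators $z+a(x)w^n$ and defines $J_{n+1}=(z+aw^n,w^{n+1})$.

If the sequence does not split, all nonzero quotient bundles of $J_n/I_CJ_n$ have positive degree, so this bundle is ample \cite[Theorem 2.4]{H}. Then $C$ is exceptional in $X$ by Grauert's criterion \cite[\S3, Satz 8]{G}. In that case the formal trivialization of $N\otimes\cO_X(-S)$ is approximated by a convergent one, and we are done. Otherwise the $J_n$ define a formal surface $T$ which meets $S$ transversally along $C$, and $N_{C/X}=A\oplus B$.

\emph{Step 2: $T$ converges.} Parametrize $T$ by $x_j$ and $u=\hat u$, as $(z_j,w_j)=\sum_{n\ge1}\phi_{j,n}(x_j)u^n$. Equation \eqref{schroeder} holds with $y=x_j$ and with the pair $(z_j,w_j)$ in place of $w_j$. Now $\phi_n$ is a cochain of $BA^{-n}\oplus A^{1-n}$ on $C$. The first summand has negative degree, so it has no sections and \eqref{BN} is uniform for it. For the second use \eqref{ueda}, normalizing $\hat u$ as in \S4.2. The majorant argument of \S4.2, with the norms of \S2.2, shows that $T$ and $u=\hat u|_T$ converge.

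\emph{Step 3: $H^1(X,\cO_X(-mT))=0$ for large $m$.} Since $\cO_X(-T)|_C=B^{-1}$ is positive, $\cO_X(-T)$ has a metric with curvature $\omega>0$ around $C$. Let $\zeta$ be the canonical section of $\cO_X(T)$ and $\psi=\log|\zeta|^2$. Off $T$ we have $i\partial\db\psi=\omega$.

Patch local holomorphic extensions $u_j$ of $u$ to a smooth section $v$ of $N$. If $z$ is a local equation of $T$, then $|v|^2=|u_j|^2+{\rm Re}(ze)$ with $e$ smooth, and $dz=z(\partial\psi+O(1))$. With $\omega'=\omega+i\partial\psi\wedge\db\psi$ it follows that, off $T$,
\[
i\partial\db|v|^2\ge-M|\zeta|\,\omega',\qquad i\partial\db|\zeta|\ge\tfrac14|\zeta|\,\omega' .
\]
So $\varphi=|v|^2+4M|\zeta|$ is plurisubharmonic off $T$, and it vanishes exactly on $C$. For small $c$, the manifold $\{\varphi<c\}\setminus T$ has the complete K\"ahler metric $\omega+i\partial\db\bigl((c-\varphi)^{-2}-\log(-\psi)\bigr)$. When $K_X^{-1}\otimes\cO_X(-mT)$ is positive, the $L^2$ existence theorem \cite[Th\'eor\`eme 4.1]{D} solves $\db$ there with values in $\cO_X(-mT)$. The $L^2$ solutions extend across $T$, which proves the claim. The same proof applies after twisting by any fixed line bundle.

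\emph{Step 4.} The bundle $\mathcal L=N\otimes\cO_X(-S)$ is trivialized on $T$ by $u$. By Step 3 it suffices to extend this section modulo $I_T^m$ for each $m$. The obstruction to passing from $m$ to $m+1$ is a cocycle $c$ of the line bundle $\mathcal L\otimes I_T^m/I_T^{m+1}$ on $T$. We solve $\delta\beta=c$ by a series $\beta_j=\sum_{n\ge0}\beta_{j,n}(x_j)u^n$. At order $n$ we meet a \v Cech equation for $L_n=A^{-n}B^{-m}\notin\cW$.

If $m|\deg B|\ge g-1$, then $H^1(C,L_n)=0$ and this equation is solvable. Otherwise $H^0(C,A^{-n}B^{-m'})=0$ for all $n\ge0$ and $1\le m'\le m$. The section already constructed then coincides with $\hat u$ modulo $I_T^m$, so $\hat u$ provides a formal solution, which is unique. In both cases \eqref{BN} and Cauchy's inequality give a solution with
\[
\|\beta_n\|\le K_n\Bigl(M^{n+1}+\sum_{i<n}M^{n-i}\|\beta_i\|\Bigr),\qquad K_n\lesssim e^{\kappa\lambda_{n,m}}.
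\]
Hence $\|\beta_n\|\le M^{n+1}\prod_{i\le n}(1+K_i)$. By hypothesis this grows at most geometrically. \qed

\subsection{Proof of Theorem \ref{curves} (2)}
Take a coordinate disc $U_0=\{|x|<2\}$ in $C$ and put $U_1=C\setminus\{|x|\le1/2\}$. Let $L_n=A^{-n}B^{-m}$. Choose $E_n\in G$ with $L_nE_n\in\cW$ and $\dist(1,E_n)=e^{-\lambda_{n,m}}$, and a holomorphic section $\sigma_n$ of $K_C(L_nE_n)^{-1}$ of sup norm $1$. These bundles vary in a compact family, and their nonzero sections vanish to order at most $2g-2$. By Montel's theorem there are integers $1\le a_n\le2g-1$ such that $|{\rm Res}_{x=0}\,x^{-a_n}\sigma_n|$ is bounded below.

Let $w,z$ be fibre coordinates on $A\oplus B$. Define $X$ by regluing, near the zero section, the parts over $U_0$ and $U_1$ by
\[
w_1=w_0\exp\Bigl(z^m\sum_{n\ge1}x^{-a_n}w_0^n\Bigr),
\]
leaving $x$ and $z$ unchanged. Put $S=\{w=0\}$. Then $N_{S/X}$ is the pull-back of $A$, and $N_{C/S}=B$.

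For $m'\ge m$, the class $u_{n,m'}$ lies in a zero group. For $m'<m$ it depends only on the subspace $\{z^m=0\}$, where the gluing is linear. There every system has the form $we^{\beta_j}$, and each coefficient of $\beta_k-\beta_j$ in $z,w$ is a coboundary. So all the classes vanish. By Lemma \ref{types}, $(S,X)$ is of infinite type along $C$.

Suppose that $\cO_X(S)$ is flat around $C$. Then $N$ has a section $w_je^{\beta_j}$ with $\beta_j|_C=0$. On $\{z=0\}$ the $\beta_j$ glue to a function, which vanishes since the hypotheses force $A$ to be non-torsion. Comparing the coefficients of $z^mw^n$ now gives $\beta_{0,n}-\beta_{1,n}=x^{-a_n}$, where $\beta_{j,n}$ is a section of $L_n$ over $U_j$.

Let $e_n$ be a smooth unit section of $E_n$, parallel on $U_0$, with $|de_n|\lesssim\dist(1,E_n)$. Stokes' theorem on $C'=C\setminus\{|x|<1\}$ gives
\[
1\lesssim\Bigl|\oint_{|x|=1}e_n\sigma_n\beta_{1,n}\Bigr|\lesssim e^{-\lambda_{n,m}}\sup_{C'}|\beta_{1,n}| .
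\]
The last supremum grows at most geometrically, by Cauchy's inequality. Hence $\lambda_{n,m}=O(n)$, a contradiction. \qed

\subsection{Proof of Corollary \ref{cor}}
For $d>0$ apply Theorem \ref{main} $(b)$. For $d<2-2g$ all $\lambda_{n,m}$ with $m\ge1$ vanish. For general $d<0$ only finitely many $m$ matter. The function $\log\dist(\cdot,\cW)$ is integrable, since $\cW$ is a proper subvariety in each degree. So Birkhoff's ergodic theorem gives the hypothesis of Theorem \ref{curves} (1) for almost every $B$.

In degree $2g-2$, the set $\cW$ is the single point $K_C$. So if $\deg B=2-2g<0$, at most $1+n/q(2\ve)$ indices $i\le n$ satisfy $e^{-\lambda_{i,1}}<\ve$. Summing over $\ve=2^{-k}$ gives $\sum_{i\le n}\lambda_{i,1}\lesssim n+\max_{i\le n}\lambda_{i,1}$. With Theorem \ref{curves}, this proves the last assertion.

Now let $2-2g\le d<0$, and let $A$ be any non-torsion flat bundle. Take the largest $m$ with $e:=m|d|\le2g-2$; then $e\ge g$. The part $\cW_e$ of $\cW$ in degree $e$ consists of the bundles $K_C(-D)$ with $D$ effective, and is irreducible. A translation preserving $\cW_e$ preserves the theta divisor, hence is trivial. Therefore, for each component $\Gamma$ of $G_A$, the subvariety $\{L\in\cW_e\mid L\Gamma\subset\cW_e\}$ is proper.

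Choose $L_0\in\cW_e$ outside these subvarieties. Then $\cW_e$ is nowhere dense in $L_0G_A$. By Baire's theorem, some $L\in L_0G_A$ satisfies $LA^{-n}\notin\cW$ for all $n$, and $\dist(LA^{-n},L_0)<1/n!$ for infinitely many $n$. Theorem \ref{curves} (2) applies to any $B$ with $B^{-m}=L$.

Finally let $d=0$. By Baire's theorem there is a non-torsion flat $B$ such that the numbers $\ve_m=\dist(1,A^{-1}B^{-m})$, $m\ge1$, are positive and $\liminf\ve_m^{1/m}=0$. Choose flat unit frames of $A^{-1}B^{-m}$ on the balls $U_j$ with transition constants $1+O(\ve_m)$. Let $\beta_m$ be the cochain of these frames divided by $\ve_m$. Then $c=\sum_m(\delta\beta_m)z^m$ converges to a cocycle of $N^{-1}$ on the unit disc bundle $S$ of $B$.

Define $X$ by the gluing $t_{jk}^{-1}w_k^{-1}=w_j^{-1}+c_{jk}$. The formula $1/\hat u=1/w_j-\sum\beta_{m,j}z^m$ shows that $\cO_X(S)$ is formally flat. If it were flat, $N$ would have a section $u$ with $(u/w_j)|_S=1$, since holomorphic functions on the germ $S$ are constant. Then $(1/w_j-1/u)|_S$ would be a convergent primitive of $c$. But its coefficients for $m\ge1$ must be the $\beta_m$, a contradiction. \qed

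\subsection{Two further examples}

\begin{example}
Suppose that the monodromy of $A$ is a surjection $\pi_1(C)\to\mathbb Z$ followed by $1\mapsto\lambda$. Then the Brjuno condition is necessary, whatever $B$ is. Indeed, if it fails, $\lambda w+w^2$ is formally but not analytically linearizable \cite{Y}. Its suspension $T\to C$ is a neighborhood of $C$ on which $\cO_T(C)$ is formally flat but not flat, as in \cite[\S5.4]{U}. Take for $X$ the total space of the pull-back of $B$ to $T$, and for $S$ its part over $C$.
\end{example}

\begin{example}\label{jordan}
We give a counterexample to case $(ii)$ of \cite[Theorem 1.1]{K1}. It combines Yoccoz's observation on Jordan blocks \cite{Y} with the parameter argument of \cite{PM}. The bundle $N_{C/X}$ will be a non-split extension, so there is no conflict with \cite{KO,K2}.

Let $\lambda\in U(1)$ be Diophantine. For $\ve\in\mathbb C$ put
\[
\Phi_\ve(z,w)=\bigl(\lambda(z+w),\ \lambda w\,e^{\ve w/(1-z)}\bigr).
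\]
Let $X$ be the suspension of $\Phi_\ve$ over $C=\mathbb C^*/2^{\mathbb Z}$, and $S=\{w=0\}$. Then $N_{S/X}$ is flat, $A=B$ is Diophantine, and all the groups $H^1(C,A^{-n-m})$ vanish. The equation $u\circ\Phi_\ve=\lambda u$ has a unique formal solution $u=w+\sum_{n\ge2}u_n(z)w^n$. Each $u_n$ converges, because $\lambda^nu_n(\lambda z)-\lambda u_n(z)$ is a convergent expression in the earlier ones and $\lambda$ is Diophantine. So systems of all orders exist, and the hypotheses of $(ii)$ hold.

A formal section of $N$ with divisor $S$ is unique up to a constant, since $A$ is non-torsion. Hence flatness of $\cO_X(S)$ forces $u$ to converge. Suppose that this happens for every $\ve$. The coefficients of $u$ of total degree $k$ are polynomials in $\ve$ of degree at most $k$. By Baire's theorem they are bounded by $M^k$ on some disc. By Bernstein's inequality the same holds on $|\ve|\le1$, with a larger $M$. Therefore $\partial_\ve u|_{\ve=0}=w\varphi$ converges, and $\varphi\circ\Phi_0-\varphi=-w/(1-z)$.

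Write the part of $\varphi$ of degree $m+1$ as $w^{m+1}Q(z/w)$, and put $\mu=\lambda^{m+1}$. Then $\mu Q(\zeta+1)-Q(\zeta)=-\zeta^m$. So for $m\ge1$
\[
|Q(0)|=\Bigl|\frac{d^m}{dx^m}\frac1{\mu e^x-1}\Bigr|_{x=0}=m!\,\Bigl|\sum_{k\in\mathbb Z}(\log\mu+2\pi ik)^{-m-1}\Bigr| .
\]
This is at least $m!/2$ whenever $|\log\mu|\le1$, which happens for infinitely many $m$. This contradicts the convergence of $\varphi$. Thus for some $\ve$ the bundle $\cO_X(S)$ is not flat around $C$.
\end{example}

\end{document}
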